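\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\inv}{\operatorname{inv}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A short proof that tournament inversion\\ is fixed-parameter tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent To \emph{invert} a set of vertices in an oriented graph is to reverse all the edges it spans, and $\inv(D)$ denotes the least number of inversions which make $D$ acyclic. Alon, Powierski, Savery, Scott, and Wilmer proved that for fixed $k$ one can decide in time $O(n^2)$ whether an $n$-vertex tournament $T$ has $\inv(T)\leq k$, and find the inversions if so. We give a short proof of this theorem. Their dynamic programme is replaced by a pigeonhole argument, which reduces each step to a subtournament of bounded size. A refinement gives running time $2^{O(k^3)}n+k^{O(1)}n^2$, confirming a conjecture of theirs, and shows that $k$-inversion-critical tournaments have at most $16k^2$ vertices. The same argument gives short proofs of their results on NP-completeness and on cycle transversals.
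\end{abstract}

\section{Introduction}\label{sec:intro}

All our digraphs are oriented graphs. \emph{Inverting} a set $X$ of vertices in a digraph $D$ means reversing every edge which has both ends in $X$. Sets $X_1,\dots,X_k$ are a \emph{decycling family} of $D$ if inverting them one after another leaves no directed cycle. The smallest size of such a family is the \emph{inversion number} $\inv(D)$, and $D$ is \emph{$k$-invertible} if $\inv(D)\leq k$.

This parameter goes back to Belkhechine, Bouaziz, Boudabbous, and Pouzet~\cite{BBBP}. Its algorithmic study was taken up by Bang-Jensen, da Silva, and Havet~\cite{BSH}, several of whose questions were then answered by Alon, Powierski, Savery, Scott, and Wilmer~\cite{APSSW}. Our purpose is to give a simpler proof of the main algorithmic theorem of~\cite{APSSW}.

\subsection{Computational complexity}

For fixed $k\in\N$, the problem \textsc{$k$-Tournament-Inversion} is the following.
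\begin{center}
\fbox{\begin{tabular}{l}
\textsc{Input:} a tournament $T$.\\
\textsc{Problem:} is $T$ $k$-invertible?
\end{tabular}}
\end{center}
Algorithms with running times $O(n^3)$ for $k=1$ and $O(n^6)$ for $k=2$ were given in~\cite{BSH}, where it was asked how the best exponent depends on $k$. It turns out not to depend on $k$ at all.

\begin{theorem}[\cite{APSSW}]\label{thm:main}
Fix $k\in\N$. There is an algorithm which, given an $n$-vertex tournament $T$, decides in time $O(n^2)$ whether $\inv(T)\leq k$, and if so finds a decycling family of size at most $k$.
\end{theorem}

The proof in~\cite{APSSW} uses iterative compression, a method of Reed, Smith, and Vetta~\cite{RSV}. Vertices are added one at a time. After each addition, the old solution is enlarged to a family of $k+2$ sets, and a dynamic programme lists every set of triples of characteristic vectors which $k$ further inversions could produce, keeping a witness for each. These sets are tested for triples which create cycles, and a merging procedure then recovers the new transitive order. The only later treatment we know of, by Antony, Chandran, Jacob, and Sandeep~\cite{ACJS}, adapts the same dynamic programme to a more general problem.

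We also add vertices one at a time, but we need none of the other steps. We sort the consecutive pairs of the old order into $2^{k+1}$ types, keep a bounded number of each type, and solve the resulting small tournament by exhaustive search. \emph{Any} solution will do: each discarded vertex can be put back next to its old predecessor. The reason is Lemma~\ref{lem:five}, whose proof takes a few lines.

Two ingredients have precedents. The pigeonhole principle is applied to the characteristic vectors along a long transitive subtournament in~\cite{APSSW} and by Aubian et al.~\cite{AHHKNRV}, and sums of the vectors of consecutive vertices appear in~\cite{AHHKNRV} and in work of Mao~\cite{Mao}. In those papers they serve to bound the inversion numbers of particular digraphs from below. Keeping a few representatives of each type is a standard device in kernelisation.

The algorithms of~\cite{APSSW,ACJS} are doubly exponential in $k$, and it was conjectured in~\cite{APSSW} that time $2^{k^{O(1)}}n^{O(1)}$ is possible. A related problem concerns \emph{$k$-inversion-critical} tournaments, those $T$ for which $\inv(T)=k$ and $\inv(T-v)<k$ for every vertex $v$. There are finitely many for each $k$~\cite{BBBP}, and their maximum order $m_k$ was asked for in~\cite{BSH}. We know of no earlier explicit upper bound for $k\geq 3$. Choosing the retained pairs more carefully proves the conjecture and gives such a bound.

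\begin{theorem}\label{thm:single}
The running time in Theorem~\ref{thm:main} can be taken to be $2^{O(k^3)}n+k^{O(1)}n^2$. Moreover, $m_k\leq 16k^2$ for all $k\in\N$.
\end{theorem}

\subsection{Further applications}

Lemma~\ref{lem:five} also gives quick proofs of two other results of~\cite{APSSW}, both conjectured in~\cite{BSH}. The first concerns \textsc{$k$-Inversion}, the problem of deciding whether an arbitrary oriented graph is $k$-invertible. The case $k=1$ was proved in~\cite{BSH}, and in~\cite{APSSW} the general case is reduced to it through a structure theorem for decycling families of joins.

\begin{theorem}[\cite{APSSW}]\label{thm:NP}
For every $k\in\N$, the problem \textsc{$k$-Inversion} is NP-complete.
\end{theorem}

The \emph{cycle transversal number} $\tau(D)$ is the least number of vertices whose deletion makes $D$ acyclic. Every oriented graph satisfies $\inv(D)\leq 2\tau(D)$~\cite{BSH}, and the Eventown theorem was used in~\cite{APSSW} to show that this is sharp.

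\begin{theorem}[\cite{APSSW}]\label{thm:tau}
For every $k\in\N$, some tournament $T$ has $\tau(T)=k$ and $\inv(T)=2k$.
\end{theorem}

\subsection{Outline of the paper}

Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. These two sections are self-contained, and the rest of the paper is not needed for that theorem. Theorem~\ref{thm:single} is proved in Section~\ref{sec:single}, and Theorems~\ref{thm:NP} and~\ref{thm:tau} in Section~\ref{sec:further}. We end with two questions in Section~\ref{sec:conclusion}.

\section{Notation and preliminaries}\label{sec:prelims}

We write $T[U]$ for the subtournament of $T$ induced on $U$. Sets of vertices are identified with their indicator vectors over $\F_2$, so $+$ denotes symmetric difference. For running times, tournaments are given by their adjacency matrices.

A \emph{$k$-labelling} of a digraph $D$ is a map $x\colon V(D)\to\F_2^k$. As in~\cite{PKT,APSSW}, it encodes the sets $X_i=\{w: x(w)_i=1\}$, in which $w$ has characteristic vector $x(w)$. An edge $ab$ is contained in an odd number of these sets exactly when $x(a)\cdot x(b)=1$. Inverting $X_1,\dots,X_k$ therefore reverses precisely these edges, and we call the result $D^x$.

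We say that $x$ is \emph{decycling} if $D^x$ is acyclic. Since the $X_i$ may be empty, $D$ is $k$-invertible if and only if it has a decycling $k$-labelling. This property passes to subdigraphs. If $x$ is a decycling labelling of a tournament $T$, then the \emph{order of $x$} is the linear order in which all edges of $T^x$ point forwards.

For a pair of distinct vertices $p=\{a,b\}$ and a vector $c\in\F_2^k$, let
\[
x(p)=x(a)+x(b)\qquad\text{and}\qquad H_x(c)=\{w: c\cdot x(w)=1\}.
\]

\begin{definition}
Let $p$ be a pair of vertices in a tournament. A vertex $w\notin p$ \emph{separates} $p$ if one vertex of $p$ is an in-neighbour of $w$ and the other is an out-neighbour. A set $Z$ \emph{fits} $p$ if $Z\setminus p$ is the set of vertices which separate $p$.
\end{definition}

In a transitive tournament, the vertices separating $\{a,b\}$ are those strictly between $a$ and $b$. Inversions have the following effect.

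\begin{observation}\label{obs:fit}
Let $x$ be a labelling of a tournament $T$. Then $Z$ fits $p$ in $T$ if and only if $Z+H_x(x(p))$ fits $p$ in $T^x$.
\end{observation}

Indeed, a vertex $w\notin p$ starts or stops separating $p$ if and only if exactly one of its two edges to $p$ is reversed, that is, if and only if $x(p)\cdot x(w)=1$.

\section{\texorpdfstring{Complexity of \textsc{$k$-Tournament-Inversion}}{Complexity of k-Tournament-Inversion}}\label{sec:main}

The proof of Theorem~\ref{thm:main} rests on one lemma. The pairs in it need not be disjoint.

\begin{lemma}\label{lem:five}
Let $x$ be a decycling labelling of a tournament $T$. If $Z\subseteq V(T)$ fits five distinct pairs $p$ which all have $x(p)=c$, then $Z=H_x(c)$.
\end{lemma}

\begin{proof}
Suppose that $Y=Z+H_x(c)$ is non-empty. Let $\{a,b\}$ be one of the pairs, with $a<b$ in the order of $x$. By Observation~\ref{obs:fit}, $Y\setminus\{a,b\}$ is the set of vertices strictly between $a$ and $b$. So $a$ is the first vertex of $Y$ or the vertex just before it, and $b$ is the last vertex of $Y$ or the vertex just after it. This allows only four pairs.
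\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We add the vertices of the input one at a time, maintaining a decycling $k$-labelling of the current subtournament and its order. The first two vertices can be labelled $0$, and if some subtournament is not $k$-invertible then neither is the input. It is therefore enough to solve the following problem in time $O(n)$. We are given a tournament $T$ on $n\geq 3$ vertices, a vertex $v$, and a decycling $k$-labelling $x$ of $T-v$ with order $u_1,\dots,u_{n-1}$. We must find a decycling $k$-labelling of $T$ and its order, or report that there is none.

For $2\leq i\leq n-1$, let $p_i=\{u_{i-1},u_i\}$. The \emph{type} of $p_i$ is $(x(p_i),\varepsilon)\in\F_2^k\times\F_2$, where $\varepsilon=1$ if and only if $v$ separates $p_i$ in $T$. For $t=(d,\varepsilon)$, put $Z_t=H_x(d)+\varepsilon\{v\}$. Nothing lies between $u_{i-1}$ and $u_i$, so $H_x(x(p_i))$ fits $p_i$ in $T-v$ by Observation~\ref{obs:fit}. Hence
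\begin{equation}\label{eq:type}
\text{$Z_t$ fits every pair of type $t$ in $T$.}
\end{equation}
Let $N=4\cdot 2^k+1$. The algorithm has three steps.
\begin{enumerate}
\item Mark $N$ pairs of each type, or all of them if there are fewer. Let $S$ consist of $v$, $u_1$, and the vertices of the marked pairs.
\item Try every $k$-labelling of $T[S]$. If none is decycling, report that $T$ is not $k$-invertible. Otherwise take a decycling one, $y$, and its order. For each type $t$ with $N$ marked pairs, the pigeonhole principle gives a vector $c_t$ such that $y(p)=c_t$ for five of these pairs $p$.
\item Restore the vertices $u_i\notin S$ in increasing order of $i$. The pair $p_i$ is unmarked, so $c_t$ is defined for its type $t$. Set $y(u_i)=y(u_{i-1})+c_t$. Insert $u_i$ into the order immediately before or immediately after $u_{i-1}$, according to the direction which $y$ gives the edge between them.
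\end{enumerate}

We check that step 3 keeps $y$ decycling. Let $U\supseteq S$ be the set of vertices labelled before $u_i$, and assume that $y$ is decycling on $T[U]$. By~\eqref{eq:type} and Lemma~\ref{lem:five}, applied in $T[U]$ to the five pairs from step 2, the sets $Z_t$ and $H_y(c_t)$ agree on $U$. But $Z_t$ also fits $p_i$, and $y(p_i)=c_t$. So by Observation~\ref{obs:fit}, no vertex separates $p_i$ in $T[U\cup\{u_i\}]^y$. This tournament is therefore transitive, with $u_i$ next to $u_{i-1}$, as required.

Since $\abs{S}\leq 2^{k+2}N+2$, step 2 takes constant time. Steps 1 and 3 take constant time per pair if orders are stored as doubly linked lists. (The sets $Z_t$ are never computed.) The total is $O(n)$.
\end{proof}

\section{\texorpdfstring{The dependence on $k$}{The dependence on k}}\label{sec:single}

The set $Z_t$ depends linearly on $t$, so it is wasteful to treat each type separately. Marking several bases of the types instead makes $S$ much smaller.

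\begin{lemma}\label{lem:small}
Let $k\geq 0$, let $T$ be a tournament on $n\geq 3$ vertices, and suppose that we are given a vertex $v$ and a decycling $k$-labelling $x$ of $T-v$ with its order. Then there is a set $S$ of at most $16(k+1)^2$ vertices such that every decycling $k$-labelling of $T[S]$ extends to one of $T$. Both finding $S$ and extending a given labelling, together with its order, take time $(k+2)^{O(1)}n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Use Lemma~\ref{lem:small} for each addition of a vertex. The exhaustive search now runs over $2^{k\abs{S}}=2^{O(k^3)}$ labellings, which gives the stated running time.

If $T$ is $k$-inversion-critical, apply the lemma to any vertex $v$, with $k-1$ in place of $k$. We obtain a set $S$ of at most $16k^2$ vertices such that $T[S]$ is not $(k-1)$-invertible. By criticality, $S=V(T)$.
\end{proof}

It remains to prove the lemma. The broken pairs below play the role of breakpoints in sorting by reversals (see~\cite{BP}).

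\begin{proof}[Proof of Lemma~\ref{lem:small}]
Define the pairs $p_i$, their types, and the sets $Z_t$ as in Section~\ref{sec:main}. For $j=1,\dots,8k+4$ in turn, let $B_j$ be a maximal collection of pairs outside $B_1,\dots,B_{j-1}$ whose types are linearly independent. Mark the pairs in these collections. By maximality, the type of an unmarked pair is spanned by the types in $B_j$, for every $j$. Let $S$ consist of $v$, $u_1$, and the vertices of the marked pairs, so that
\[
\abs{S}\leq 2(8k+4)(k+1)+2\leq 16(k+1)^2.
\]

Let $y$ be a decycling $k$-labelling of $T[S]$. For a marked pair $p$ of type $t$, put $Y_p=(Z_t\cap S)+H_y(y(p))$, and call $p$ \emph{broken} if $Y_p\neq\emptyset$. We first show that at most $8k+3$ pairs are broken.

Consider the $\abs{S}+1$ gaps in the order of $y$, including those at the two ends. The \emph{boundary} of a set $Y\subseteq S$ consists of the gaps which are adjacent to exactly one vertex of $Y$; it depends linearly on $Y$. If $p$ is broken then, as in the proof of Lemma~\ref{lem:five}, $Y_p$ is an interval and each vertex of $p$ is adjacent to one of its two boundary gaps. The sets $Y_p$ lie in the space $\{(Z_t\cap S)+H_y(c): t\in\F_2^{k+1},\ c\in\F_2^k\}$, so some $2k+1$ or fewer of them span the rest. Their boundaries thus involve at most $4k+2$ gaps in all, and these gaps are adjacent to at most $8k+4$ vertices. The broken pairs are edges of the path $u_1\cdots u_{n-1}$ with both ends among these vertices, so there are at most $8k+3$ of them.

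Hence some $B=B_j$ contains no broken pair. Let $L$ be the span of its types, and let $\psi\colon L\to\F_2^k$ be the linear map which sends the type of each $q\in B$ to $y(q)$. By linearity, the following holds for $U=S$:
\begin{equation}\label{eq:inv}
\text{$Z_t$ and $H_y(\psi(t))$ agree on $U$ for every $t\in L$.}
\end{equation}

Now run step 3 of Section~\ref{sec:main} with $c_t=\psi(t)$. As shown there, restoring $u_i$ keeps $y$ decycling provided that~\eqref{eq:inv} holds for the set $U$ of vertices labelled so far. So we need only check that~\eqref{eq:inv} persists when $u_i$ is added to $U$. Let $p_i$ have type $t$, and let $q\in B$ have type $s$. Then, modulo $2$,
\[
\abs{H_y(\psi(s))\cap p_i}\equiv y(q)\cdot\psi(t)\equiv\abs{Z_t\cap q}\equiv x(p_i)\cdot x(q)\equiv\abs{Z_s\cap p_i}.
\]
Here the second congruence uses~\eqref{eq:inv} and $q\subseteq U$, and the last two use $v\notin p_i\cup q$. Since $H_y(\psi(s))$ and $Z_s$ agree at $u_{i-1}$, they also agree at $u_i$. Such types $s$ span $L$, so~\eqref{eq:inv} is preserved.

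Finally, $B$ is found by inspecting $T[S]$, and choosing the $B_j$ and evaluating $\psi$ take time polynomial in $k$ per pair, by Gaussian elimination.
\end{proof}

\section{NP-completeness and cycle transversals}\label{sec:further}

Both proofs in this section use Lemma~\ref{lem:five} in the following form, which is immediate from the pigeonhole principle.

\begin{observation}\label{obs:popular}
Let $x$ be a decycling $k$-labelling of a tournament. If $Z$ fits $2^{k+2}+1$ distinct pairs, then $Z=H_x(x(q))$ for one of these pairs $q$.
\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:NP}]
The problem is clearly in NP. As in~\cite{BSH,APSSW}, we use a join to reduce from \textsc{$1$-Inversion}, which is NP-complete~\cite{BSH}. Let $k\geq 2$ and $N=2^{k+2}+1$. Form $R$ from the transitive tournament with order $r_0,\dots,r_N$ by inverting $A=\{r_j: j\text{ odd}\}$. By Observation~\ref{obs:fit}, $A$ fits each of the $N$ pairs $\{r_{j-1},r_j\}$ in $R$.

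Given an oriented graph $D$, take disjoint copies $R_1,\dots,R_{k-1}$ of $R$, with corresponding sets $A_1,\dots,A_{k-1}$, and put $R_k=D$. Let $D'$ be obtained by adding all edges from $R_i$ to $R_j$ for $i<j$. If $\inv(D)\leq 1$, then $\inv(D')\leq k$.

Conversely, let $x$ be a decycling $k$-labelling of $D'$. We can add the missing edges, all of which lie inside $D$, so as to obtain a tournament for which $x$ is still decycling. In it, $A_i$ fits the $N$ pairs of $R_i$, so one of these pairs $q_i$ gives a vector $c_i=x(q_i)$ with $H_x(c_i)=A_i$. Now $c_i\cdot c_j\equiv\abs{A_i\cap q_j}$, which is $1$ if $i=j$ and $0$ otherwise, so $c_1,\dots,c_{k-1}$ are linearly independent. The labels of the vertices of $D$ are orthogonal to all of them, and hence lie in a one-dimensional subspace $\{0,e\}$. Thus $D^x$ is either $D$ itself or the result of inverting the vertices labelled $e$, and $\inv(D)\leq 1$.
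\end{proof}

As in~\cite{APSSW}, the example for Theorem~\ref{thm:tau} is a long transitive tournament with $k$ extra vertices.

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
Let $N=2^{2k+1}+1$. To the transitive tournament with order $r_0,\dots,r_{kN}$ add vertices $w_1,\dots,w_k$, orienting the new edges so that $w_i$ separates $\{r_{j-1},r_j\}$ if and only if $j\equiv i\pmod k$. The edges among $w_1,\dots,w_k,r_0$ are arbitrary. The resulting tournament $T$ has $\tau(T)\leq k$, and each set $\{w_i\}$ fits $N$ of the pairs $\{r_{j-1},r_j\}$.

Suppose that $x$ is a decycling $(2k-1)$-labelling of $T$. For each $i$, one of these pairs $q_i$ gives a vector $c_i=x(q_i)$ with $H_x(c_i)=\{w_i\}$. Then $c_i\cdot c_j=0$ for all $i$ and $j$, while $c_i\cdot x(w_j)=1$ if and only if $i=j$. The Gram matrix of $c_1,\dots,c_k,x(w_1),\dots,x(w_k)$ is therefore $\left(\begin{smallmatrix}0&I\\ I&*\end{smallmatrix}\right)$, which is non-singular. This is impossible for $2k$ vectors in $\F_2^{2k-1}$. Hence $2k\leq\inv(T)\leq 2\tau(T)\leq 2k$.
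\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have seen that if $T-v$ is $k$-invertible, then a subtournament on $O(k^2)$ vertices decides whether $T$ is. We do not know whether this size is best possible. Pouzet, Si Kaddour, and Thatte~\cite{PKT} showed that the join of $k$ directed triangles has inversion number $k$. This tournament is critical, so $3k\leq m_k\leq 16k^2$.

\begin{question}
Is $m_k=O(k)$?
\end{question}

Our small subtournament is chosen using a solution for $T-v$, and computing that solution takes time exponential in $k$. It would be interesting to avoid this.

\begin{question}
Does deciding whether a tournament has inversion number at most $k$ admit a kernel of size polynomial in $k$?
\end{question}

\begin{thebibliography}{9}

\bibitem{APSSW}
N.~Alon, E.~Powierski, M.~Savery, A.~Scott, and E.~Wilmer.
Invertibility of digraphs and tournaments.
\emph{SIAM J. Discrete Math.} 38(1) (2024), 327--347. arXiv:2212.11969.

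\bibitem{ACJS}
D.~Antony, L.~S. Chandran, D.~Jacob, and R.~B. Sandeep.
Parameterized algorithms for $k$-Inversion.
arXiv:2604.05528, 2026.

\bibitem{AHHKNRV}
G.~Aubian, F.~Havet, F.~H\"orsch, F.~Klingelhoefer, N.~Nisse, C.~Rambaud, and Q.~Vermande.
Problems, proofs, and disproofs on the inversion number.
\emph{Electron. J. Combin.} 32(1) (2025), P1.42.

\bibitem{BP}
V.~Bafna and P.~A. Pevzner.
Genome rearrangements and sorting by reversals.
\emph{SIAM J. Comput.} 25(2) (1996), 272--289.

\bibitem{BSH}
J.~Bang-Jensen, J.~C.~F. da Silva, and F.~Havet.
On the inversion number of oriented graphs.
\emph{Discrete Math. Theor. Comput. Sci.} 23(2) (2022), \#8.

\bibitem{BBBP}
H.~Belkhechine, M.~Bouaziz, I.~Boudabbous, and M.~Pouzet.
Inversion dans les tournois.
\emph{C. R. Math. Acad. Sci. Paris} 348 (2010), 703--707.

\bibitem{Mao}
Y.~Mao.
The inversion number of a path-reversed tournament: Resolving a conjecture of Belkhechine, Bouaziz, Boudabbous, and Pouzet.
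arXiv:2607.13829, 2026.

\bibitem{PKT}
M.~Pouzet, H.~Si Kaddour, and B.~Thatte.
On the Boolean dimension of a graph and other related parameters.
\emph{Discrete Math. Theor. Comput. Sci.} 23(2) (2022).

\bibitem{RSV}
B.~Reed, K.~Smith, and A.~Vetta.
Finding odd cycle transversals.
\emph{Oper. Res. Lett.} 32(4) (2004), 299--301.

\end{thebibliography}

\end{document}
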